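\documentclass[a4paper,12pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{times}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
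\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title{Higher arithmetic degrees via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety over a number field. Dang, Ghioca, Hu, Lesieutre and Satriano attached arithmetic degrees $\alpha_k(f)$ to $f$ and compared them with the dynamical degrees, showing that $\alpha_1(f)=\lambda_1(f)$ and $\alpha_k(f)\geqslant\max\{\lambda_k(f),\lambda_{k-1}(f)\}$. Song later proved that the last inequality is always an equality.

We give a short proof of these results from the formal properties of arithmetic intersection numbers. It rests on a Leibniz-type bound for the height of a composite map, which comes from cutting the product of two graphs by the equations of the diagonal. No arithmetic bigness, Hodge index or Bertini theorem is used.
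\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $f\colon X\ratmap X$ be a dominant rational self-map of a projective variety of dimension $d$ over a number field. Kawaguchi and Silverman \cite{KS} predicted that heights along a Zariski dense orbit grow at the rate $\lambda_1(f)$, the first dynamical degree of $f$, and Matsuzawa \cite{Mat} proved that they grow no faster. To study orbits of subvarieties, Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS} introduced arithmetic counterparts $\alpha_k(f)$ of all the dynamical degrees $\lambda_k(f)$. Their main theorem is the equality $\alpha_1(f)=\lambda_1(f)$. It is the first case of a formula for $\alpha_k(f)$ which they conjectured and which Song \cite{Song} established.

These proofs depend on substantial theorems of Arakelov geometry. The purpose of this note is to show that the formula, for every $k$, follows from the elementary process of cutting a scheme by one small section at a time.

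\subsection{An example}

Let $F$ and $G$ be tuples of integral forms representing self-maps of $\PP^d$, and let $\ell(F)$ be the logarithm of the largest $\ell^1$-norm of a component of $F$. By the triangle inequality,
\begin{equation}\label{eq:example}
\ell(G\circ F)\leqslant \ell(F)\deg(G)+\ell(G).
\end{equation}
No term on the right is a product of two heights, which suggests that under iteration heights have no larger growth rate than degrees. But \eqref{eq:example} is special to $\PP^d$ and to codimension one, and it ignores common factors of the components of $G\circ F$. Theorem~\ref{thmB} below is an intrinsic version without these defects.

\subsection{Definition of the degrees}

A \emph{variety} is an integral projective scheme over $\bQ$. It need not be smooth or geometrically integral, so varieties over number fields are included. A \emph{model} of $X$ is an integral scheme $\cX$, flat and projective over $\bZ$, with generic fiber $X$. Products of models are taken over $\bZ$. Metrics are smooth and invariant under complex conjugation, tensor products are written additively, and $L$ denotes the generic fiber of a Hermitian line bundle $\oL$.

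As in \cite[\S2]{Mor}, we call $\oH$ \emph{arithmetically ample} if $\cH$ is ample, the form $c_1(\oH)$ is semipositive, and $H^0(\cX,m\cH)$ is generated by sections of supremum norm less than $1$ for all large $m$. Each variety below comes with a model and such a bundle, which we call its \emph{polarization}. On a product of models, $\oH_i$ is the pull-back of the polarization of the $i$-th factor.

\begin{definition}
Let $f\colon X\ratmap Y$ be a rational map, put $a=\dim X$, and let $\Gamma_f\subset\cX\times\cY$ be the closure of the graph of $f$. Set
\begin{align*}
\deg_k(f)&\coloneqq\big(H_1^{a-k}\,H_2^{k}\cdot\Gamma_{f,\bQ}\big) &&(0\leqslant k\leqslant a),\\
\adeg_k(f)&\coloneqq\big(\oH_1^{\,a+1-k}\,\oH_2^{\,k}\mid\Gamma_f\big) &&(0\leqslant k\leqslant a+1),
\end{align*}
and let both be zero for all other $k$. The second expression is an arithmetic intersection number (see \S\ref{subsec:numbers}). For a dominant self-map $f$, set
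\[
\lambda_k(f)\coloneqq\lim_{n\to\infty}\deg_k(f^n)^{1/n},\qquad
\alpha_k(f)\coloneqq\limsup_{n\to\infty}\adeg_k(f^n)^{1/n}.
\]
\end{definition}

The first limit exists by \cite{DS,Tru,Dang}. Intersection numbers do not change when $\Gamma_f$ is replaced by its normalization, so these are the invariants of \cite{DGHLS}.

We say that a polarization $\oH$ is \emph{normalized} if $\cH$ is generated by global sections $x_0,\dots,x_N$ of supremum norm at most $e^{-1}$ which embed $\cX$ in $\PP^N_\bZ$. We call these sections \emph{coordinates}. Every polarization has a normalized multiple: embed $\cX$ by sections of some $m\cH$ of norm less than $1$, and take all monomials of a fixed large degree in them. Passing to multiples of the polarizations multiplies $\deg_k(f)$ and $\adeg_k(f)$ by positive constants independent of $f$, so it affects neither $\lambda_k$ nor $\alpha_k$.

\subsection{Results}

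\begin{thmx}\label{thmA}
Let $f$ be a dominant rational self-map of a variety of dimension $d\geqslant1$. For any model, any polarization and any $0\leqslant k\leqslant d+1$, the sequence $\adeg_k(f^n)^{1/n}$ converges, and
\[
\alpha_k(f)=\max\{\lambda_k(f),\lambda_{k-1}(f)\}.
\]
In particular, $\alpha_1(f)=\lambda_1(f)$.
\end{thmx}

The statement is not new. The case $k=1$ is \cite[Corollary~D and Theorem~E]{DGHLS}, the lower bound for $\alpha_k(f)$ is \cite[Theorem~B]{DGHLS}, and the general case is Song's solution \cite{Song} of \cite[Conjecture~1.8]{DGHLS}.

The proof for $k=1$ in \cite{DGHLS} combines an arithmetic Bertini argument, an inequality of Xiao for currents \cite{Xiao} and Matsuzawa's theorem, while convergence comes from Yuan's arithmetic bigness theorem \cite{Yuan}. Song extends Yuan's theorem to higher codimension by means of arithmetic Demailly approximation \cite{QY}, and then rescales the metric. His argument needs Yuan's theorem already for $k=1$. It has been adapted to finitely generated fields in \cite{LS,Zhou}. Recently Hu and Song \cite{HS} derived the convergence from the arithmetic Hodge index theorem of Yuan--Zhang \cite{YZ} instead, quoting \cite{Song} for the value of the limit. The papers \cite{Song,HS} also contain inequalities for arbitrary nef bundles, and \cite{HS} contains finer asymptotics; we do not recover those.

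We replace all of these tools by the following inequality.

\begin{thmx}\label{thmB}
Let $X,Y,Z$ be varieties with normalized polarizations, and put $d=\dim Y$. Let $f\colon X\ratmap Y$ and $g\colon Y\ratmap Z$ be rational maps such that $g$ is defined at the image of the generic point of $X$. Then, for $0\leqslant k\leqslant\dim X+1$,
\[
\adeg_k(g\circ f)\leqslant\binom{d}{k}\adeg_k(f)\deg_k(g)+\binom{d}{k-1}\deg_{k-1}(f)\adeg_k(g).
\]
\end{thmx}

Since degrees are bounded by heights (Lemma~\ref{lem:lower}), this refines the submultiplicativity proved in \cite[Theorem~C]{DGHLS} for $k=1$ and in \cite{Song,HS} for all $k$.

\begin{corx}\label{corC}
In the situation of Theorem~\ref{thmB},
\[
\adeg_k(g\circ f)\leqslant\binom{d+1}{k}\adeg_k(f)\adeg_k(g).
\]
For arbitrary polarizations, the same holds with another constant independent of $f$ and $g$.
\end{corx}

Here is the idea. The graph of $g\circ f$ is birational to a component of the locus in $\Gamma_f\times\Gamma_g$ where the two points of $\cY$ agree. This locus may have other components of excess dimension, but B\'ezout's inequality bounds the height of one component regardless of the others. The bound is an intersection number on a product, and so has the shape ``height times degree plus degree times height''. Applying it to $f^n\circ f^n$ gives $\alpha_k^2\leqslant\alpha_k\max\{\lambda_k,\lambda_{k-1}\}$, which is the difficult half of Theorem~\ref{thmA}.

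The ingredients are classical, although we prove them all. Intersecting with the diagonal is the usual way to compose correspondences \cite[Chapter~16]{Ful}. Lemma~\ref{lem:lower} is Faltings' bound of a degree by a height \cite[\S2]{Fal}, and such bounds serve the same purpose in \cite{DGHLS,Song}. Lemma~\ref{lem:bezout} is a simple form of the B\'ezout inequalities in \cite[\S12.3]{Ful} and \cite[\S2]{Fal}; see also \cite{BGS,DKS}. Lemma~\ref{lem:product} is a case of the arithmetic projection formula \cite[\S1]{Mor}. Our contribution is to combine them into Theorem~\ref{thmB} and to observe that it implies Theorem~\ref{thmA}.

The proofs occupy Section~\ref{sec:general}. For $k=1$ the argument can be shortened further: Section~\ref{sec:first} derives $\alpha_1(f)=\lambda_1(f)$ in half a page from \S\ref{subsec:numbers} and a count of sections on the generic fiber.

\section{On arithmetic degrees in every codimension}\label{sec:general}

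\subsection{Intersection numbers and the lower bound}\label{subsec:numbers}

We work on a model or a product of models. To Hermitian line bundles $\oL_1,\dots,\oL_r$ and a cycle $\cV$ of dimension $r$, arithmetic intersection theory assigns a real number $(\oL_1\cdots\oL_r\mid\cV)$. A closed subscheme of pure dimension stands for its fundamental cycle. The following standard properties are all that we take from the theory (see \cite[\S2.3]{BGS}, \cite[\S1]{Mor} and \cite[\S2]{CL}).

\begin{enumerate}
\item The number is symmetric and multilinear in the $\oL_i$, and additive in $\cV$. For integral $\cV$, it depends only on the restrictions of the $\oL_i$ to $\cV$ and is invariant under pull-back by a projective birational morphism.
\item If $\cV$ is a scheme over a finite field $\kappa$, the number is $\log\#\kappa$ times the usual intersection number over $\kappa$.
\item If $\cV$ is integral, $r\geqslant1$, and $s$ is a nonzero rational section of $\cL_r|_\cV$, then
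\begin{equation}\label{eq:induction}
(\oL_1\cdots\oL_r\mid\cV)=(\oL_1\cdots\oL_{r-1}\mid\divi s)-\int_{\cV(\bC)}\log\|s\|\,c_1(\oL_1)\cdots c_1(\oL_{r-1}).
\end{equation}
\end{enumerate}

A global section is \emph{small} if its supremum norm is at most $1$. We call $\oL$ \emph{free} if $c_1(\oL)$ is semipositive and the sheaf $\cL$ is generated by small sections. Normalized polarizations are free, and so are pull-backs and sums of free bundles.

\begin{lemma}\label{lem:positive}
Let $\cV$ be an integral closed subscheme of dimension $r$.
\begin{enumerate}
\item[(a)] Suppose that $r\geqslant1$ and that $\oL_1,\dots,\oL_{r-1}$ are free. If $s$ is a nonzero global section of $\cL_r|_\cV$ with $\|s\|\leqslant e^{-c}$ for some $c\in\bR$, then
\[
(\oL_1\cdots\oL_r\mid\cV)\geqslant(\oL_1\cdots\oL_{r-1}\mid\divi s)+c\,(L_1\cdots L_{r-1}\cdot\cV_\bQ).
\]
\item[(b)] If $\oL_1,\dots,\oL_r$ are free, then $(\oL_1\cdots\oL_r\mid\cV)\geqslant0$.
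\end{enumerate}
\end{lemma}

\begin{proof}
The measure in \eqref{eq:induction} is nonnegative and has mass $(L_1\cdots L_{r-1}\cdot\cV_\bQ)$, which gives (a). For $r=0$, part (b) is property (2). For $r\geqslant1$, some small section of $\oL_r$ is nonzero on $\cV$. Its divisor is effective, so (b) follows by induction from (a) with $c=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
For normalized polarizations, every rational map $f\colon X\ratmap Y$ satisfies
\[
\adeg_k(f)\geqslant\max\{\deg_k(f),\deg_{k-1}(f)\}\qquad(0\leqslant k\leqslant\dim X+1).
\]
\end{lemma}

\begin{proof}
If $k\leqslant\dim X$, the product defining $\adeg_k(f)$ contains a factor $\oH_1$. Apply Lemma~\ref{lem:positive}(a) to this factor, with $c=1$ and with $s$ a coordinate of $\cX$ that is nonzero on $\Gamma_f$. The term involving $\divi s$ is nonnegative by (b), so $\adeg_k(f)\geqslant\deg_k(f)$. If $k\geqslant1$, the same argument with $\oH_2$ and a coordinate of $\cY$ gives $\adeg_k(f)\geqslant\deg_{k-1}(f)$.
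\end{proof}

\subsection{Two lemmas}

\begin{lemma}[B\'ezout's inequality]\label{lem:bezout}
Let $\cV$ be a closed subscheme of pure dimension $n$, and let $S$ be a set of small sections of a free bundle $\oL$. Let $\cW$ be an irreducible component of the common zero set of $S$ in $\cV$, with its reduced structure, and put $r=\dim\cW$. Then, for all free $\oM_1,\dots,\oM_r$,
\[
(\oM_1\cdots\oM_r\mid\cW)\leqslant(\oM_1\cdots\oM_r\,\oL^{\,n-r}\mid\cV).
\]
\end{lemma}

\begin{proof}
We argue by induction on $n-r$. Replace $\cV$ by a reduced irreducible component containing $\cW$. This preserves the hypotheses, and by Lemma~\ref{lem:positive}(b) it does not increase the right side. If $n=r$, then $\cV=\cW$. Otherwise some $s\in S$ is nonzero on $\cV$, because $\cW$ is a component of the zero set. The zero scheme $\cV'\subset\cV$ of $s$ has pure dimension $n-1$, and $S$ has the same zeros in $\cV'$ as in $\cV$. By induction and Lemma~\ref{lem:positive}(a) with $c=0$,
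\[
(\oM_1\cdots\oM_r\mid\cW)\leqslant(\oM_1\cdots\oM_r\,\oL^{\,n-r-1}\mid\cV')\leqslant(\oM_1\cdots\oM_r\,\oL^{\,n-r}\mid\cV).\qedhere
\]
\end{proof}

In the next statement we omit pull-backs from the notation.

\begin{lemma}[Products]\label{lem:product}
Let $\cV$ be an integral closed subscheme of dimension $r$ of a model, and let $\cW$ be a model of a variety $W$ of dimension $b$. Let $\oL_1,\dots,\oL_p$ and $\oM_1,\dots,\oM_q$ be Hermitian line bundles on $\cV$ and $\cW$ respectively, where $p+q=r+b$ and $p\geqslant r$. Then
\[
(\oL_1\cdots\oL_p\,\oM_1\cdots\oM_q\mid\cV\times\cW)=
\begin{cases}
(\oL_1\cdots\oL_r\mid\cV)\,(M_1\cdots M_b\cdot W)&\text{if }p=r,\\
0&\text{if }p>r.
\end{cases}
\]
\end{lemma}

\begin{proof}
We argue by induction on $r$. If $r=0$, then $\cV=\Spec\kappa$ for a finite field $\kappa$, and the left side is $\log\#\kappa$ times an intersection number on $\cW_\kappa$. The $\cL_i$ are trivial there, so this number vanishes if $p>0$. If $p=0$, it equals $(M_1\cdots M_b\cdot W)$, because $\cW$ is flat over $\bZ$.

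If $r\geqslant1$, choose a nonzero rational section $s$ of $\cL_p$ on $\cV$. Since $\cV\times\cW\to\cV$ is flat, the pull-back of $s$ is nonzero on every component and has divisor $\divi(s)\times\cW$. Apply \eqref{eq:induction} to this pull-back. If $p>r$, the divisor term vanishes by induction. So does the integral, since $c_1(\oL_1)\cdots c_1(\oL_{p-1})=0$ on $\cV(\bC)$, which is empty or of dimension $r-1$. If $p=r$, then induction and Fubini's theorem show that each of the two terms is $(M_1\cdots M_b\cdot W)$ times the corresponding term of \eqref{eq:induction} for $\cV$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}}

Put $a=\dim X$ and consider
\[
\cV\coloneqq\Gamma_f\times\Gamma_g\subset\cX\times\cY\times\cY\times\cZ.
\]
This scheme is flat over $\bZ$, of pure dimension $a+d+1$. Write $y_i$ and $y_i'$ for the coordinates on the two copies of $\cY$. The sections
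\[
s_{ij}\coloneqq y_i\otimes y_j'-y_j\otimes y_i'
\]
of the free bundle $\oH_2+\oH_3$ have norm at most $2e^{-2}$, so they are small. Their common zero set $T\subset\cV$ is the preimage of the diagonal of $\cY\times\cY$.

Choose a dense open set $U\subset X$ such that $f$ is defined on $U$ and $g$ is defined on $f(U)$. A geometric point $(x,y,y',z)$ of $T_\bQ$ with $x\in U$ must satisfy $y=f(x)$, then $y'=y$, and then $z=g(y')$. Hence the open subset of $T_\bQ$ lying over $U$ is the irreducible set
\[
\big\{\big(x,f(x),f(x),g(f(x))\big):x\in U\big\}.
\]
Its closure in $T_\bQ$ is therefore an irreducible component of $T_\bQ$, and so its closure $\cW$ in $\cV$ is an irreducible component of $T$. We have $\dim\cW=a+1$, and the projection to $\cX\times\cZ$ maps $\cW$ birationally onto $\Gamma_{g\circ f}$. Lemma~\ref{lem:bezout} gives
\begin{align*}
\adeg_k(g\circ f)=\big(\oH_1^{\,a+1-k}\,\oH_4^{\,k}\mid\cW\big)
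&\leqslant\big(\oH_1^{\,a+1-k}\,\oH_4^{\,k}\,(\oH_2+\oH_3)^d\mid\cV\big)\\
&=\sum_{j=0}^d\binom dj\big(\oH_1^{\,a+1-k}\,\oH_2^{\,j}\cdot\oH_3^{\,d-j}\,\oH_4^{\,k}\mid\Gamma_f\times\Gamma_g\big).
\end{align*}
In the $j$-th intersection number, $\dim\Gamma_f+(j-k)$ factors come from $\Gamma_f$ and $\dim\Gamma_g+(k-1-j)$ factors come from $\Gamma_g$. By Lemma~\ref{lem:product}, this number is zero for $j>k$ and equals $\adeg_k(f)\deg_k(g)$ for $j=k$. By the same lemma with the two graphs exchanged, it is zero for $j<k-1$ and equals $\deg_{k-1}(f)\adeg_k(g)$ for $j=k-1$. This proves Theorem~\ref{thmB}.

By Lemma~\ref{lem:lower} we have $\deg_k(g)\leqslant\adeg_k(g)$ and $\deg_{k-1}(f)\leqslant\adeg_k(f)$. Since $\binom dk+\binom d{k-1}=\binom{d+1}k$, Corollary~\ref{corC} follows for normalized polarizations. The general case follows by passing to normalized multiples.
\qed

\subsection{Proof of Theorem~\ref{thmA}}

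We may assume that the polarization is normalized. Put
\[
a_n\coloneqq\adeg_k(f^n),\qquad b_n\coloneqq\max\{\deg_k(f^n),\deg_{k-1}(f^n)\},\qquad C\coloneqq\binom{d+1}{k}.
\]
Then $b_n^{1/n}$ tends to $\mu\coloneqq\max\{\lambda_k(f),\lambda_{k-1}(f)\}$. Lemma~\ref{lem:lower}, Corollary~\ref{corC} and Theorem~\ref{thmB} give, respectively,
\[
b_n\leqslant a_n,\qquad a_{m+n}\leqslant Ca_ma_n,\qquad a_{2n}\leqslant Ca_nb_n.
\]
By the second inequality and Fekete's lemma, $a_n^{1/n}$ converges to a finite limit $\alpha$. Taking $n$-th roots in the other two, we obtain $\mu\leqslant\alpha$ and $\alpha^2\leqslant\alpha\mu$. Hence $\alpha=\mu$. The last assertion holds because $\lambda_1(f)\geqslant1=\lambda_0(f)$.
\qed

\begin{remark}
The $\alpha_k(f)$ now inherit birational invariance and log-concavity from the $\lambda_k(f)$. For the latter, which is \cite[Theorem~A(1)]{DGHLS}, note that $\alpha_{k-1}\alpha_{k+1}$ is one of the products $\lambda_{k-1}\lambda_{k+1}$, $\lambda_{k-2}\lambda_k$, $\lambda_{k-2}\lambda_{k+1}$ and $\lambda_{k-1}\lambda_k$. By log-concavity of the dynamical degrees, the first three are at most $\lambda_k^2$, $\lambda_{k-1}^2$ and $\lambda_{k-1}\lambda_k$ respectively. So all four are at most $\alpha_k^2$.
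\end{remark}

\section{On the case \texorpdfstring{$k=1$}{k=1}}\label{sec:first}

In this section $f$ is a dominant rational self-map of a variety $X$ of dimension $d\geqslant1$, the polarization is normalized, and $a_n\coloneqq\adeg_1(f^n)$.

\subsection{A direct proof that \texorpdfstring{$\alpha_1(f)=\lambda_1(f)$}{the first arithmetic and dynamical degrees agree}}

We use Siu's criterion from ordinary algebraic geometry \cite[Theorem~2.2.15]{Laz}: if $A$ and $B$ are globally generated line bundles on a $d$-dimensional variety and $(A^d)>d\,(A^{d-1}B)$, then some positive multiple of $A-B$ has a nonzero section. Indeed, subtracting a divisor $D\in|B|$ one copy at a time and using asymptotic Riemann--Roch gives
\[
h^0(lA-lB)\geqslant h^0(lA)-l\,h^0(D,lA)=\frac{(A^d)-d\,(A^{d-1}B)}{d!}\,l^d+o(l^d).
\]

Fix $m\geqslant1$ and put $q\coloneqq d\deg_1(f^m)+1$. The criterion applies to $A=qH_1$ and $B=H_2$ on the generic fiber of $\Gamma_{f^m}$. After clearing denominators, we get a nonzero global section $s$ of $l(q\cH_1-\cH_2)$ on $\Gamma_{f^m}$ for some $l\geqslant1$. It need not be small, but $\|s\|\leqslant e^{lt}$ for some $t\geqslant0$.

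For $n\geqslant1$, let $\cG_n\subset\cX^3$ be the closure of the graph of $(f^n,f^{n+m})$. Since $f^n$ is dominant, the projection to the last two factors maps $\cG_n$ onto $\Gamma_{f^m}$. Thus $s$ pulls back to a nonzero section of $l(q\cH_2-\cH_3)$ on $\cG_n$, with the same bound on its norm. The other two projections to $\cX^2$ map $\cG_n$ birationally onto $\Gamma_{f^n}$ and $\Gamma_{f^{n+m}}$. Lemma~\ref{lem:positive}, with $c=-lt$, therefore gives
\[
q\,a_n-a_{n+m}=\big(\oH_1^{\,d}\,(q\oH_2-\oH_3)\mid\cG_n\big)\geqslant-t\,(H^d).
\]
Neither $q$ nor $t$ depends on $n$, so $\limsup_n a_n^{1/n}\leqslant q^{1/m}$. Letting $m\to\infty$, we find that $\limsup_n a_n^{1/n}\leqslant\lambda_1(f)$. On the other hand, $a_n\geqslant\deg_1(f^n)$ by Lemma~\ref{lem:lower}. Hence $a_n^{1/n}$ converges to $\lambda_1(f)$.
\qed

\medskip

Siu's criterion is a familiar tool for degree growth \cite{Dang}, and it is standard that a section such as $s$ yields a height inequality away from its zeros. The orbit of a point may meet those zeros. The argument above works because the image of $\cG_n$ is never contained in them.

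\subsection{Heights along an orbit}

Matsuzawa's theorem, which is an input in \cite{DGHLS}, can now be deduced. Let $h$ be the absolute Weil height attached to $\oH$, let $P\in X(\overline\bQ)$ be a point at which $f^n$ is defined, and let $\iota$ be the inclusion of the corresponding closed point, with the induced model and polarization. Then $\adeg_1(\iota)$ and $\adeg_1(f^n\circ\iota)$ are $[\bQ(P):\bQ]$ times $h(P)$ and $h(f^n(P))$ respectively. So Corollary~\ref{corC} reads
\[
h(f^n(P))\leqslant(d+1)\,a_n\,h(P).
\]
An estimate of this form appears in \cite{HS}. Since $a_n^{1/n}\to\lambda_1(f)$, for every $\epsilon>0$ it gives $h(f^n(P))\leqslant C_\epsilon(\lambda_1(f)+\epsilon)^nh(P)$ with $C_\epsilon$ independent of $n$ and $P$. This is the bound of \cite[Theorem~1.4]{Mat}.

\end{document}
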